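\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vp}{\bm{p}}

\begin{document}
\title{Characterizing Weakly Group Strategyproof Mechanisms\\ for Binary Allocation with Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns deterministic mechanisms with money that decide which agents receive a service, as in cost sharing, single-parameter auctions and procurement. Such a mechanism is \emph{weakly group strategyproof} if no coalition can misreport so that all of its members strictly gain. The strong variant of this property was characterized in 2010, and the weak variant was left open. Our main result is a constructive characterization: the weakly group strategyproof mechanisms are exactly what we call \emph{stopping rule mechanisms}. The proof shows that a comparison lemma, of the kind behind the group strategyproofness of ham sandwich regression, is necessary as well as sufficient. We also obtain a fixed point characterization, a correspondence with unique sink orientations of cubes, and asymptotically tight bounds for digital goods auctions and path auctions.
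\end{abstract}

\section{Introduction}

Strategyproofness protects a mechanism from the lies of one participant, but not from those of several. The VCG mechanism is a familiar victim: two bidders who need each other in order to win can both overbid, and both pay less. There are two standard remedies. \emph{Group strategyproofness} rules out joint misreports that hurt no member of the coalition and help at least one. \emph{Weak group strategyproofness} rules out those that strictly help every member. With money, the first is very demanding. Even the second-price auction fails it, because an indifferent loser can lower her bid as a favor to the winner. The second is the guarantee offered by acyclic cost-sharing mechanisms~\cite{MRS09}, and by the clock auctions used to reallocate radio spectrum~\cite{MS20}.

Both notions have been studied mostly in \emph{binary allocation} problems, where each agent is either served or not, and her value for service is private. For the strong notion, Pountourakis and Vidali~\cite{PV10} determined all mechanisms. For the weak notion, there are constructions that suffice, beginning with that of Mehta, Roughgarden and Sundararajan~\cite{MRS09}. Pountourakis and Vidali single out the determination of \emph{all} weakly group strategyproof mechanisms as an important open question. To our knowledge it has remained open, and we answer it.

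Our approach comes from a setting without money. Chen, Podimata, Procaccia and Shah~\cite{CPPS18} design group strategyproof mechanisms for linear regression by means of a \emph{comparison lemma}: any two candidate hyperplanes are strictly ordered on some entire group of agents. This one statement shows that their ham sandwich cut is unique, and it points to a loser in every manipulating coalition. A counting argument then turns uniqueness into existence. We find that in binary allocation this method is complete. Every weakly group strategyproof mechanism obeys a comparison lemma, and counting is what proves it.

\subsection{Our Model and Results}

A strategyproof mechanism offers each agent $i$ a price $p_i$ that depends only on the other bids. Given two bid profiles, we call an agent an \emph{anchor} if her two bids differ, and her two prices either coincide or are both at least the lower of her bids. Prices are \emph{anchored} if every two distinct profiles have an anchor.

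Anchored prices are easily seen to deter coalitions, provided that ties are handled with care. The converse is the heart of the paper (Lemma~\ref{lem:comparison}). By definition, weak group strategyproofness only provides an agent who does not gain from a given deviation, and possibly a different agent for the reverse deviation. We show that one agent serves for both directions, and that the inequalities can be replaced by an equation.

Equations, unlike inequalities, can be solved by forming equivalence classes. This leads to our main result (Theorem~\ref{thm:main}), a procedure that generates all weakly group strategyproof mechanisms and no others. The price functions are chosen one agent at a time. The functions chosen so far determine a nested family of partitions of the other agents' bids, and the next function may be any stopping rule for these partitions. The procedure never gets stuck. It applies to any number of agents and to arbitrary sets of real types, and it accounts for all tie-breaking rules.

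We also give a second characterization (Theorem~\ref{thm:fixed}). Prices are anchored exactly when agents who choose their bids \emph{in response to} their prices always arrive at one consistent profile. This is what one would expect if prices were quoted sequentially, but they need not be. With two bids and two prices per agent, the weakly group strategyproof mechanisms are the unique sink orientations of the cube, and almost none of these is sequential (Proposition~\ref{prop:uso}).

Finally, the characterization yields lower bounds. For digital goods with bids in $[1,h]$, no deterministic weakly group strategyproof auction beats the trivial competitive ratio $h$ (Theorem~\ref{thm:revenue}). For buying one of two paths with $k$ edges each, the best approximation ratio is $\Theta(k)$, whereas VCG is optimal (Theorem~\ref{thm:path}).

\subsection{Related Work}

Earlier work bears on ours in three ways: (i) characterizations of the strong notion, (ii) sufficient conditions for the weak notion, and (iii) the combinatorics of cubes.

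On the first, Moulin~\cite{Moulin99} showed that, for submodular costs, budget balanced group strategyproof mechanisms arise from cross-monotonic cost shares. Immorlica, Mahdian and Mirrokni~\cite{IMM08} found a necessary condition for general cost shares, Juarez~\cite{Juarez13} treated particular ways of resolving indifference, and Pountourakis and Vidali~\cite{PV10} completed the picture. Under the strong notion and the usual axioms, payments depend only on the set of agents served. The weak notion has no such property.

On the second, acyclic mechanisms~\cite{MRS09}, clock auctions~\cite{MS20} and, more generally, obviously strategyproof mechanisms~\cite{Li17} are weakly group strategyproof. The welfare of clock auctions is by now well understood~\cite{DGR17,CGS22,Tight26}. All of these formats approach the agents over time, and their analysis relies on that. Barber\`a, Berga and Moreno~\cite{BBM16} give sufficient conditions of a different, axiomatic kind.

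On the third, our definition of an anchor extends the criterion of Szab\'o and Welzl~\cite{SW01} for unique sink orientations, and our partitions extend Schurr's \emph{phases}~\cite{Schurr04}. The antipodal symmetry in the proof of Lemma~\ref{lem:cube} is known from work of Bosshard and G\"artner~\cite{BG17} and Richard~\cite{Richard15}; we reprove it. Unique fixed points under all local responses also characterize classical processes without causal order~\cite{BW16}, where Baumeler and Tselentis~\cite{BT21} showed that uniqueness and existence are equivalent.

\section{Model}

Let $N=\{1,\ldots,n\}$ be the set of agents. Agent $i$ has a private value in a nonempty set $\Theta_i\subseteq\bbR$, on which we place no restriction. Let $\Theta=\prod_i\Theta_i$. For $\vu,\vw\in\Theta$, write $\Delta(\vu,\vw)=\{i: u_i\neq w_i\}$.

\paragraph{Mechanisms.} A mechanism maps each bid profile $\vb\in\Theta$ to a set of \emph{winners} and a payment for each winner. As usual, losers pay nothing, and no winner pays more than her bid. An agent with value $v_i$ has utility $v_i$ minus her payment if she wins, and $0$ otherwise. Values and payments may be negative, so procurement is included. All mechanisms are deterministic.

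\paragraph{Incentives.} Agent $i$ \emph{gains} from $\vv$ to $\vb$ if, with value $v_i$, she strictly prefers the outcome at $\vb$ to the outcome at $\vv$. Truthful members can be dropped from a manipulating coalition, so the usual definition reads as follows.

\begin{definition}[Weak Group Strategyproofness]
A mechanism is \emph{weakly group strategyproof} (WGSP) if there are no distinct $\vv,\vb\in\Theta$ such that every agent in $\Delta(\vv,\vb)$ gains from $\vv$ to $\vb$. It is \emph{strategyproof} if there are no such profiles with $|\Delta(\vv,\vb)|=1$.
\end{definition}

\paragraph{Prices.} A \emph{price system} $\vp$ consists of functions $p_i:\Theta_{-i}\to\bbR\cup\{\infty\}$. We write $p_i(\vb)$ for $p_i(\vb_{-i})$. A mechanism \emph{has prices} $\vp$ if agent $i$ wins when $b_i>p_i(\vb)$, loses when $b_i<p_i(\vb)$, and pays $p_i(\vb)$ whenever she wins. The agents in $T(\vb)=\{i:b_i=p_i(\vb)\}$ are \emph{tied}, and may win or lose.

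Every strategyproof mechanism has prices. Indeed, fix $\vb_{-i}$. If no bid wins, let $p_i=\infty$. Otherwise, all winning bids pay the same amount $p_i$, or one type would imitate another. Bids below $p_i$ lose because no winner pays more than her bid, and a type above $p_i$ that lost would imitate a winning bid.

Under prices $\vp$, the truthful utility at $\vv$ is $\max(0,v_i-p_i(\vv))$. Hence
\begin{equation}\label{eq:gain}
i\text{ gains from }\vv\text{ to }\vb\quad\Longleftrightarrow\quad i\text{ wins at }\vb\ \text{ and }\ p_i(\vb)<\min\big(v_i,p_i(\vv)\big).
\end{equation}

The cost-sharing literature takes each $\Theta_i$ unbounded above and adds two axioms, \emph{no positive transfers} and \emph{consumer sovereignty}. Together they say that all prices lie in $[0,\infty)$.

\section{A Family of Weakly Group Strategyproof Mechanisms}

In this section we construct our family of mechanisms and verify its incentive guarantee. Section~\ref{sec:char} shows that there are no others.

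\subsection{Anchored Prices}

\begin{definition}[Anchors]
Let $\vu,\vw\in\Theta$. An agent $i\in\Delta(\vu,\vw)$ is an \emph{anchor} of $\vu$ and $\vw$ if
\[
\min\big(p_i(\vu),u_i,w_i\big)=\min\big(p_i(\vw),u_i,w_i\big).
\]
The price system $\vp$ is \emph{anchored} if every two distinct profiles have an anchor.
\end{definition}

\begin{example}\label{ex:basic}
If each $p_i$ depends only on $b_1,\ldots,b_{i-1}$, then the first agent in $\Delta(\vu,\vw)$ is an anchor. The second-price auction, with $p_1=b_2$ and $p_2=b_1$, is also anchored: if both agents change their bids, an agent who makes the smallest of the four bids is an anchor. The VCG prices for a public project of cost $1$ are $p_1=1-b_2$ and $p_2=1-b_1$ on $[0,1]^2$. They are not anchored, as the profiles $(0.4,0.4)$ and $(0.8,0.8)$ show.
\end{example}

Prices do not quite settle the incentives. If a second-price auction served both agents at $\vb=(1,1)$, then two agents with value $2$ would gain by bidding $1$. The next definition records which ties are dangerous.

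\begin{definition}[Blocked Sets]
A set $Z\subseteq T(\vb)$ is \emph{blocked at} $\vb$ if there is $\vv\neq\vb$ with $Z=\Delta(\vv,\vb)\cap T(\vb)$ and
\begin{equation}\label{eq:blocked}
p_i(\vb)\le b_i\quad\text{and}\quad p_i(\vb)<\min\big(v_i,p_i(\vv)\big)\qquad\text{for all }i\in\Delta(\vv,\vb).
\end{equation}
\end{definition}

Blocked sets depend only on $\vp$. In the second-price auction, $\{1,2\}$ is the only blocked set at $(1,1)$.

\begin{proposition}\label{prop:ties}
A mechanism with prices $\vp$ is WGSP if and only if at no profile $\vb$ do the tied winners contain a set blocked at $\vb$. If $\vp$ is anchored, then every blocked set is nonempty. In particular, the mechanism that has anchored prices and rejects all tied agents is WGSP.
\end{proposition}
\begin{proof}
By~\eqref{eq:gain}, all agents in $\Delta(\vv,\vb)$ gain from $\vv$ to $\vb$ exactly when~\eqref{eq:blocked} holds and all agents in $\Delta(\vv,\vb)\cap T(\vb)$ win at $\vb$. This is the first claim. Suppose that~\eqref{eq:blocked} holds and $\Delta(\vv,\vb)\cap T(\vb)=\emptyset$. Then $p_i(\vb)<\min(p_i(\vv),v_i,b_i)$ for every $i\in\Delta(\vv,\vb)$, so $\vv$ and $\vb$ have no anchor.
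\end{proof}

\subsection{Stopping Rule Mechanisms}

We next generate all anchored price systems. Fix $k\in N$, and suppose that $p_1,\ldots,p_{k-1}$ have been chosen. These functions already determine which of the agents $1,\ldots,k-1$ are anchors of any two profiles.

\begin{definition}[Links and Stopping Rules]
For $x\in\bbR$, profiles $\vu$ and $\vw$ are \emph{linked for $k$ at level $x$} if $u_j=w_j$ for all $j>k$, the bids $u_k$ and $w_k$ are distinct and at least $x$, and no agent $j<k$ is an anchor of $\vu$ and $\vw$. Let $\Pi_k^x$ be the partition of $\Theta_{-k}$ into the connected components of the graph that joins $\vu_{-k}$ to $\vw_{-k}$ for all such pairs. A \emph{stopping rule} for $k$ is a function $\tau:\Theta_{-k}\to\bbR\cup\{\infty\}$ such that, for every $x\in\bbR$, $\min(\tau,x)$ is constant on each cell of $\Pi_k^x$.
\end{definition}

The partitions become finer as $x$ grows. One may picture a rising price clock for agent $k$. When the clock shows $x$, the designer sees only the cell of $\Pi_k^x$ that contains the other bids, and must decide on that basis whether to stop.

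When $\Theta_k=\{x_1<\cdots<x_m\}$ is finite, stopping rules are easy to list. Each cell of $\Pi_k^{x_1}$ either receives a price below $x_1$ or continues. Each cell of $\Pi_k^{x_2}$ inside a continuing cell either receives a price in $[x_1,x_2)$ or continues, and so on. The partition $\Pi_k^{x_m}$ consists of singletons, and those that remain receive arbitrary prices of at least $x_{m-1}$.

\begin{definition}[Stopping Rule Mechanisms]
A \emph{stopping rule mechanism} is any mechanism obtained as follows.
\begin{enumerate}
\item For $k=1,\ldots,n$, form the partitions $\Pi_k^x$ from $p_1,\ldots,p_{k-1}$, and let $p_k$ be any stopping rule for $k$.
\item At each profile $\vb$, serve the agents with $b_i>p_i(\vb)$, together with any subset of $T(\vb)$ that contains no blocked set. Charge each winner $p_i(\vb)$.
\end{enumerate}
\end{definition}

The order of the agents is only an order of design. For instance, each $\Pi_1^x$ consists of singletons, so $p_1$ may depend on the other bids in any way.

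\begin{example}
Let $\Theta_1=\Theta_2=[0,\infty)$ and $p_1=b_2$. Suppose that $u_1\neq w_1$ and $u_2\neq w_2$. Then agent $1$ fails to be an anchor exactly when $\min(u_2,w_2)<\min(u_1,w_1)$. So for $x\ge0$, the partition $\Pi_2^x$ consists of the cell $(x,\infty)$ and singletons. A nonnegative $p_2$ is therefore a stopping rule if and only if, for some $r\in[0,\infty]$, we have $p_2(b_1)=r$ for all $b_1>r$, and $p_2(b_1)\ge b_1$ for all $b_1\le r$.
\end{example}

\begin{proposition}\label{prop:stopping}
A price system $\vp$ is anchored if and only if each $p_k$ is a stopping rule for $k$.
\end{proposition}
\begin{proof}
Let $\vp$ be anchored, and let $\vu$ and $\vw$ be linked for $k$ at level $x$. The agents after $k$ are not in $\Delta(\vu,\vw)$, and the agents before $k$ are not anchors. So $k$ is an anchor. Since $x\le\min(u_k,w_k)$, it follows that $\min(p_k(\vu),x)=\min(p_k(\vw),x)$. Hence $\min(p_k,x)$ is constant on connected components.

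Conversely, let $\vu\neq\vw$, and let $k$ be the last agent in $\Delta(\vu,\vw)$. If no earlier agent is an anchor, then the profiles are linked for $k$ at level $x=\min(u_k,w_k)$. The definition of a stopping rule now says that $k$ is an anchor.
\end{proof}

Thus the construction never gets stuck. Constant functions are always available in the first step, and by Propositions~\ref{prop:ties} and~\ref{prop:stopping}, the empty set is always available in the second. The same two propositions show that every stopping rule mechanism is WGSP.

\section{Characterizing Weakly Group Strategyproof Mechanisms}
\label{sec:char}

\subsection{The Comparison Lemma}

Suppose that two profiles have no anchor. Moving from one to the other may lower some prices and raise others, so this need not be a profitable deviation. We will find a profitable one elsewhere in the cube that the two profiles span. The following lemma does the work.

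\begin{lemma}\label{lem:cube}
Let $k\ge1$ and $q_1,\ldots,q_k:\{-1,1\}^k\to\bbR$. Suppose that:
\begin{enumerate}
\item[(i)] for all $x,y$ with $y\notin\{x,-x\}$, there is $i$ with $x_i\neq y_i$ and $q_i(x)=q_i(y)$;
\item[(ii)] there is $z$ with $q_i(z)\neq q_i(-z)$ for all $i$.
\end{enumerate}
Then there is $x$ with $q_i(x)>q_i(-x)$ for all $i$.
\end{lemma}
\begin{proof}
Choose $\theta_i$ strictly between $q_i(z)$ and $q_i(-z)$. Let $g_i(x)=1$ if $q_i(x)>\theta_i$, and $g_i(x)=-1$ otherwise. Let $s_i(x)=x_ig_i(x)$. By (i), two points $x,y$ with $y\notin\{x,-x\}$ have a coordinate $i$ with $x_i\neq y_i$ and $s_i(x)\neq s_i(y)$.

Let $S$ be a nonempty proper subset of $\{1,\ldots,k\}$, and fix the coordinates outside $S$. No two points of the resulting face are antipodal. So $x\mapsto(s_i(x))_{i\in S}$ is injective on this face, and by counting it is a bijection onto $\{-1,1\}^S$. Therefore
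\begin{equation}\label{eq:face}
\textstyle\prod_{i\in S}s_i(x)\ \text{ sums to zero over each face whose free coordinates are }S.
\end{equation}

Let $D=\sum_x\prod_{i=1}^k s_i(x)$. For $\sigma\in\{-1,1\}^k$, expanding the product and using~\eqref{eq:face} gives
\[
|\{x:s(x)=\sigma\}|=2^{-k}\sum_x\prod_{i=1}^k\big(1+\sigma_is_i(x)\big)=1+2^{-k}D\prod_{i=1}^k\sigma_i .
\]
These counts are nonnegative, so $|D|\le2^k$. By the choice of the $\theta_i$ we have $s(z)=s(-z)$, so one count is at least $2$. Hence $|D|=2^k$, and every count is $0$ or $2$. Distinct points with the same value of $s$ are antipodal. It follows that $s(-x)=s(x)$ for every $x$, that is, $g(-x)=-g(x)$.

Now count, with signs, the points at which all $g_i$ equal $1$:
\[
\sum_x\prod_{i=1}^k x_i\big(1+g_i(x)\big)=\sum_{S\subseteq\{1,\ldots,k\}}\ \sum_x\ \prod_{i\notin S}x_i\prod_{i\in S}s_i(x)=D.
\]
Here the term for $S=\emptyset$ vanishes because $k\ge1$, and the terms for the other proper subsets vanish by~\eqref{eq:face}. Since $D\neq0$, some $x$ has $g_i(x)=1$ for all $i$. Then $g_i(-x)=-1$ for all $i$, so $q_i(x)>\theta_i\ge q_i(-x)$.
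\end{proof}

\begin{lemma}[Price Comparison Lemma]\label{lem:comparison}
If a WGSP mechanism has prices $\vp$, then $\vp$ is anchored.
\end{lemma}
\begin{proof}
Suppose not. Among the pairs of distinct profiles without an anchor, choose $\vu,\vw$ with $\Delta=\Delta(\vu,\vw)$ as small as possible. The profiles $\vb$ with $b_i\in\{u_i,w_i\}$ for all $i$ form a cube of dimension $|\Delta|$. For $i\in\Delta$, define on this cube
\[
q_i(\vb)=\min\big(p_i(\vb),u_i,w_i\big).
\]
If two profiles of the cube differ in coordinate $i$, then $i$ is an anchor of them exactly when $q_i$ takes the same value on both. So the minimality of $\Delta$ gives condition (i) of Lemma~\ref{lem:cube}, and the pair $\vu,\vw$ gives condition (ii).

The lemma provides antipodal profiles $\vv,\vb$ with $q_i(\vb)<q_i(\vv)$ for all $i\in\Delta$. Since $\{v_i,b_i\}=\{u_i,w_i\}$, this means that
\[
p_i(\vb)<\min\big(p_i(\vv),v_i,b_i\big)\qquad\text{for all }i\in\Delta=\Delta(\vv,\vb).
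\]
Each of these agents wins at $\vb$, and by~\eqref{eq:gain} each gains from $\vv$ to $\vb$. This is a contradiction.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
A mechanism is weakly group strategyproof if and only if it is a stopping rule mechanism.
\end{theorem}
\begin{proof}
We have seen that stopping rule mechanisms are WGSP. Conversely, a WGSP mechanism is strategyproof, so it has prices $\vp$. These are anchored by Lemma~\ref{lem:comparison}, so each $p_k$ is a stopping rule by Proposition~\ref{prop:stopping}. By Proposition~\ref{prop:ties}, the tied winners never contain a blocked set.
\end{proof}

To obtain the WGSP cost-sharing mechanisms in the sense of~\cite{MRS09,PV10}, one uses the stopping rules with values in $[0,\infty)$. In that setting a mechanism determines its prices, so each mechanism is generated exactly once.

The proofs also respect the size of coalitions. Fix $t$, and consider only pairs of profiles that differ in at most $t$ coordinates when defining anchored prices, links and blocked sets. The same arguments then characterize the mechanisms that resist all coalitions of at most $t$ agents.

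\subsection{A Fixed Point Characterization}

Imagine that each agent could see her price before she bids. If the price is too high, she bids her limit. Otherwise she makes some winning bid, which may depend on the price. Since her bid affects the other prices, it is not clear that a consistent outcome exists.

\begin{definition}[Bidding Rules]
A \emph{grid} is a set $V=\prod_iV_i$, where each $V_i\subseteq\Theta_i$ is finite and nonempty. A \emph{bidding rule} with \emph{limit} $\ell_i\in V_i$ is a function $\sigma_i:\bbR\cup\{\infty\}\to V_i$ such that $\sigma_i(p)=\ell_i$ for $p\ge\ell_i$, and $\sigma_i(p)>p$ for $p<\ell_i$. A profile $\vb\in V$ is \emph{consistent} with $\sigma_1,\ldots,\sigma_n$ if $b_i=\sigma_i(p_i(\vb))$ for all $i$.
\end{definition}

As in~\cite{CPPS18}, the comparison lemma gives uniqueness, and a count of incidences gives existence.

\begin{theorem}\label{thm:fixed}
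A price system is anchored if and only if, for every grid and all bidding rules on it, exactly one profile is consistent.
\end{theorem}
\begin{proof}
Let $\vp$ be anchored. We begin with uniqueness. Suppose that $\vu\neq\vw$ are both consistent, and let $i$ be an anchor, say with $u_i<w_i$. Her bids differ, so her prices differ. Since she is an anchor, both prices are at least $u_i$. From $\sigma_i(p_i(\vu))=u_i\le p_i(\vu)$ we get $\ell_i=u_i$. But then $p_i(\vw)\ge\ell_i$, so $w_i=\ell_i=u_i$, a contradiction.

For existence, let $P_i$ be the finite set of prices that agent $i$ faces on $V$. Only the restriction of $\sigma_i$ to $P_i$ matters. Choose the rules at random, independently for each agent. Draw $\ell_i$ uniformly from $V_i$. For each $p\in P_i$ below $\ell_i$, draw $\sigma_i(p)$ independently and uniformly from $V_i\cap(p,\infty)$. At all other prices, bid $\ell_i$.

We claim that $\Pr[\sigma_i(p)=x]=1/|V_i|$ for all $p\in P_i$ and $x\in V_i$. If $x\le p$, this is the event that $\ell_i=x$. If $x>p$, its probability is $\Pr[\ell_i>p]/|V_i\cap(p,\infty)|=1/|V_i|$. So each $\vb\in V$ is consistent with probability $1/|V|$, and the expected number of consistent profiles is $1$. This number never exceeds $1$, so it equals $1$ in every outcome of positive probability. Every choice of bidding rules agrees on $P_1,\ldots,P_n$ with such an outcome.

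For the converse, let $\vu\neq\vw$ have no anchor, and let $V_i=\{u_i,w_i\}$. We define rules with which both are consistent. Agents outside $\Delta(\vu,\vw)$ use constant rules. For $i\in\Delta(\vu,\vw)$ we may assume, by symmetry, that $p_i(\vu)<\min(p_i(\vw),u_i,w_i)$. Let $\ell_i=w_i$ if $w_i\le p_i(\vw)$, and $\ell_i=\max(u_i,w_i)$ otherwise. Bid $u_i$ at price $p_i(\vu)$, bid $w_i$ at price $p_i(\vw)$, and bid $\ell_i$ at all other prices. In both cases this is a bidding rule with limit $\ell_i$.
\end{proof}

\subsection{Weak Group Strategyproofness vs Sequential Pricing}

One might hope that anchored prices can always be quoted to the agents one after another. This fails already when each $\Theta_i=\{2,3\}$ and all prices lie in $\{0,1\}$. We call such a price system \emph{binary}. Here all agents win, and an anchor is an agent whose bid changes while her price does not. A binary system is \emph{sequential} if some agent has a constant price and, for each of her two bids, the system induced on the remaining agents (if any) is sequential.

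\begin{example}
This example adapts a three-party process described by Baumeler and Wolf~\cite{BW16}. Let $n=3$. With indices modulo $3$, let $p_i=1$ if $(b_{i+1},b_{i+2})=(2,3)$, and $p_i=0$ otherwise. No price is constant, so the system is not sequential. It is nevertheless anchored. If only one bid changes, that agent is an anchor. If only $b_1$ and $b_2$ change, then $p_1$ stays $0$ when $b_3=2$, and $p_2$ stays $0$ when $b_3=3$; the other pairs are symmetric. Finally, at most one price equals $1$ at any profile, so if all three bids change, then some price stays $0$.
\end{example}

Such examples are typical. An orientation of the edges of the $n$-cube is a \emph{unique sink orientation} if every face has exactly one sink.

\begin{proposition}\label{prop:uso}
The binary price systems of WGSP mechanisms correspond bijectively to the unique sink orientations of the $n$-cube. There are $2^{\Theta(2^n\log n)}$ of them, and only $2^{O(2^n)}$ are sequential.
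\end{proposition}

The proof is in Appendix~\ref{app:proofs}. These systems are not artifacts of a small domain. They remain anchored on $[0,\infty)^n$ if each bid is read as $2$ or $3$ according to a fixed threshold.

Anchored prices can be very far from sequential. Mackey's counterexample to Keller's cube tiling conjecture~\cite{Mackey02} consists of $256$ vectors in $\{0,1,2,3\}^8$. Any two of them differ by exactly $2$ in some coordinate, and differ in at least two coordinates. Read an entry $c$ as the bid $2+\lfloor c/2\rfloor$ and the price $c\bmod2$. The result is a WGSP mechanism for eight agents in which, at every profile, every agent can change the price of another.

\section{Efficiency of Weakly Group Strategyproof Mechanisms}

Theorem~\ref{thm:fixed} lets an adversary choose bids in response to prices, even when the mechanism has no order of play. We give two applications. Both use the following lemma, proved in Appendix~\ref{app:proofs}, to avoid ties.

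\begin{lemma}\label{lem:generic}
Fix a price system and, for each agent $i$, two disjoint intervals of positive length in $\Theta_i$. One can pick a point from each interval so that no agent is tied at any profile of the resulting grid.
\end{lemma}

We first consider selling a digital good, where any set of agents can be served. Let $\Theta_i=[1,h]$ with $h>1$. The benchmark is the best revenue from a single price, $F(\vb)=\max_x x\cdot|\{i:b_i\ge x\}|$. Selling to everyone at price $1$ earns at least $F(\vb)/h$. Aggarwal et al.~\cite{AFGHIS05} showed that a deterministic strategyproof auction can earn a constant fraction of $F(\vb)$, less $O(h)$. This is impossible once coalitions are taken into account. Our adversary is the one used against symmetric auctions in~\cite{GHKSW06}, but we need no symmetry.

\begin{theorem}\label{thm:revenue}
For every WGSP digital goods auction and every $\epsilon>0$, there is a profile $\vb$ at which the revenue is at most $(1+\epsilon)F(\vb)/h$.
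\end{theorem}
\begin{proof}
For small $\delta>0$, take a grid without ties, with $V_i=\{a_i,h_i\}$, $a_i\in[1,1+\delta]$ and $h_i\in[h-\delta,h]$. Let agent $i$ bid $h_i$ at prices below $a_i$, and $a_i$ at all other prices. This is a bidding rule with limit $a_i$. By Lemma~\ref{lem:comparison} and Theorem~\ref{thm:fixed}, some profile $\vb$ is consistent. In it, the agents who bid $a_i$ lose. If $m$ agents bid $h_i$, then the revenue is at most $(1+\delta)m$, while $F(\vb)\ge(h-\delta)m$. Now take $\delta$ small enough.
\end{proof}

Since $F(\vb)\ge n$ at every profile, an additive loss that depends only on $h$ does not help.

We next consider procurement. There are two disjoint paths $A$ and $B$, each with $k$ edges. Each edge is an agent with a private cost in $[0,2]$, and the mechanism must buy the edges of exactly one path. This fits our model, with value equal to minus the cost. We call minus the price the \emph{offer}. The approximation ratio is the worst-case ratio between the cost of the path bought and the cost of the cheaper path. The count of pairs below is borrowed from lower bounds on frugality~\cite{KKT05}.

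\begin{theorem}\label{thm:path}
Every WGSP mechanism for buying one of the two paths has approximation ratio at least $k/2$. Some WGSP mechanism has ratio at most $k$.
\end{theorem}
\begin{proof}
For small $\delta>0$, take a grid without ties in which each edge has a low cost in $[\delta,2\delta]$ and a high cost in $[1,1+\delta]$. Give each edge a limit, which is one of her two costs, and the following bidding rule. If the offer exceeds her limit, she reports her highest grid cost below the offer. Otherwise she reports her limit. At a consistent profile, an edge is bought exactly when her offer exceeds her limit.

For a set $S$ of edges, let $\vb^S$ be the unique consistent profile when the edges in $S$ have high limits and the others have low limits. Consider $i\in A$ and $j\in B$. Suppose that $B$ is bought at $\vb^{\{i,j\}}$. Then the offer to $j$ exceeds her high cost, so she would make the same report with a low limit. By uniqueness, $\vb^{\{i\}}=\vb^{\{i,j\}}$. Thus $B$ is bought at $\vb^{\{i\}}$, and $j$ reports her high cost there. In this case, charge the pair to $i$. If $A$ is bought at $\vb^{\{i,j\}}$, the symmetric statement holds, and we charge the pair to $j$.

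There are $k^2$ pairs and $2k$ edges, so some edge, say $i\in A$, is charged at least $k/2$ pairs. At $\vb^{\{i\}}$ the mechanism buys $B$, which costs at least $k/2$. The edges of $A$ are not bought, so they report their limits, and $A$ costs at most $1+2k\delta$. Letting $\delta\to0$ proves the lower bound. The upper bound is proved in Appendix~\ref{app:proofs}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} describes the incentive constraint alone. It does not say which stopping rules meet a given feasibility or budget constraint, and we make no claim that the partitions can be computed efficiently. For a given cost function, how much can non-sequential mechanisms improve on acyclic ones?

The standard assumption that losers neither pay nor receive money is essential. Consider two agents with values in $[0,1]$, and build a project exactly when $b_1+b_2>1$. If it is built, agent $1$ pays $1-b_2$ and agent $2$ pays nothing. If not, agent $1$ pays nothing and agent $2$ receives $1-b_1$. This mechanism is strategyproof. It is also WGSP: agent $2$ cannot gain from a deviation that builds the project, and agent $1$ cannot gain from one that does not. Yet its thresholds are the unanchored prices of Example~\ref{ex:basic}. A characterization for arbitrary transfers will therefore need a different comparison lemma.

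Finally, we have considered only deterministic mechanisms with one level of service. It would be valuable to know what replaces anchors when agents demand several units, or when coalitions evaluate lotteries in expectation.

\appendix
\section{Remaining Proofs}
\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:uso}]
An edge of the cube $\{2,3\}^n$ in direction $i$ is specified by $\vb_{-i}$. Orient it toward the bid $3$ if $p_i(\vb_{-i})=1$, and toward the bid $2$ otherwise. This is a bijection between binary price systems and orientations.

Szab\'o and Welzl~\cite{SW01} proved that an orientation is a unique sink orientation if and only if every two distinct vertices differ in some coordinate $i$ such that exactly one of them has an outgoing edge in direction $i$. For vertices that differ in coordinate $i$, this says that their two edges in direction $i$ point the same way, that is, that $i$ is an anchor. There are no ties, so Proposition~\ref{prop:ties} and Lemma~\ref{lem:comparison} give the first claim. Matou\v{s}ek~\cite{Mat06} proved that the $n$-cube has $2^{\Theta(2^n\log n)}$ unique sink orientations.

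Let $D_n$ be the number of sequential systems, with $D_0=1$. Choosing the first agent, her price, and the two induced systems gives $D_n\le2nD_{n-1}^2$. Hence $2^{-n}\log_2D_n\le\sum_{j\ge1}2^{-j}\log_2(2j)=O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
Fix $L>n2^n$ distinct points in each interval, and pick one of them uniformly and independently for each interval. Consider an agent $i$ and one of the $2^n$ ways of selecting an interval for each agent. The price of $i$ at the corresponding profile depends only on the other agents' points. So she is tied with probability at most $1/L$. By the union bound, with positive probability there is no tie.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:path}]
Buy the path whose largest reported cost is smaller, choosing $A$ in case of equality. Pay each of its edges the largest reported cost $P$ on the other path. The path bought costs at most $kP$, and the other costs at least $P$, so the ratio is at most $k$.

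Suppose that all members of a coalition gain. Then they all lie on the path bought after the deviation, and their true costs are below $P$. No edge of the other path deviates, so $P$ is the same under truthful reports. The members' true costs are below $P$ and the remaining reports are unchanged, so the same path is bought under truthful reports, at the same payment. Thus no member gains, a contradiction.
\end{proof}

\end{document}
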